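\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\DeclareMathOperator{\adj}{adj}

\title{Reduction types of Ciani curves from one valuation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouw, Coppola, K{\i}l{\i}\c{c}er, Kunzweiler, Lorenzo Garc\'ia and Somoza
classified, in terms of invariants, the stable reductions of genus-$3$ curves
with an action of $C_2\times C_2$ having three elliptic quotients, in residue
characteristic different from $2$. We give a short proof of their
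classification. The invariants are expressed through the resultants, the
discriminants and the determinant of three quadratic polynomials. This gives one
formula for their valuations, valid for every configuration of the branch
points, from which all the cases are read off.
\end{abstract}

\section{Introduction}

A curve of genus at least $2$ over a discretely valued field acquires a stable
model over a finite extension \cite{DM}. The dual graph of the special fiber,
weighted by the genera of the components, is its \emph{reduction type}. In genus
$2$ the type can be read from the Igusa invariants, by a theorem of Liu
\cite{Liu}. For plane quartics, criteria in terms of the Dixmier--Ohno invariants
are given in \cite{LLLR,BDLL}, and an algorithm for the case of non-hyperelliptic
reduction is given in \cite{SSW}.

A complete answer is known for \emph{Ciani curves}. By this we mean curves $Y$ of
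genus $3$, hyperelliptic or not, with a group of automorphisms
$V=\{1,\sigma_1,\sigma_2,\sigma_3\}\simeq C_2\times C_2$ such that $Y/V$ has genus
$0$ and each $Y/\langle\sigma_i\rangle$ has genus $1$. Bouw, Coppola,
K{\i}l{\i}\c{c}er, Kunzweiler, Lorenzo Garc\'ia and Somoza \cite{BCK} showed that
in residue characteristic $\neq2$ there are $13$ reduction types. Their main
result determines the type of a Ciani quartic from four invariants
$I_3,I_3',I_3'',I_6$. Their proof, the only one we know of, goes from the
invariants to the branch points of $Y\to Y/V$. In a dozen lemmas, conditions on
the invariants are translated into conditions on a normalized equation, and
coordinates on the conic $Y/V$ are constructed case by case to separate the branch
points. Seven of the cases are obtained by passing to a hyperelliptic equation.

\medskip
We argue in the opposite direction. The six branch points are the roots of three
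quadratic polynomials, and the building blocks of the invariants are monomials in
their resultants, their discriminants and their determinant $h$
(Lemma~\ref{lem:monomials}). Resultants and discriminants are products of
differences of roots, and $h$ is a sum of two such products. So the valuations of
the invariants can be written down for all configurations at once
(Proposition~\ref{prop:key}). The main results, Theorems~\ref{thm:nondeg}
and~\ref{thm:deg}, follow by substitution. No integral equation of $Y$ and no
blow-up has to be computed, and the hyperelliptic classification
(Theorem~\ref{thm:hyp}) is the case $h=0$. The only outside input is the standard
theory of tame covers of the line, recalled in Section~\ref{sec:covers}. The
components of positive genus are computed in the appendix. The argument also leads
to two small corrections to \cite{BCK} (Remarks~\ref{rem:compare}
and~\ref{rem:1728}).

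The invariants, the tables and the names of the types are those of \cite{BCK}, and
Section~\ref{sec:covers} is a condensed form of the argument given there, which
builds on \cite{BW}. Clusters are taken from \cite{DDMM}. Comparing valuations of
invariants with edge lengths of a tree is the method of \cite{Hel,HEK} for
superelliptic curves. The description of Ciani curves as fiber products of
elliptic curves is well known, see \cite{Kat,MK}. The equation $h=0$ is the
classical condition for three pairs of points to be in involution
\cite[no.~155]{Cay}, and its two-term form \eqref{eq:h} is also classical. The
cubic \eqref{eq:cubic} is a translate of the one used in \cite{BCLS} to
reconstruct a Ciani quartic from its invariants.

\subsection{Notation}
Throughout, $(K,\nu)$ is a discretely valued field with valuation ring $\OO$ and
residue field $k$ of characteristic $\neq2$. Reduction types do not change under
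extension of $K$. We therefore take $K$ complete and $k$ algebraically closed, and
pass to finite extensions without comment. The sign $\equiv$ means equality in
$k$, and $\{i,j,l\}=\{1,2,3\}$. A \emph{line} is a curve isomorphic to $\PP^1_k$.

\section{Stable reduction and admissible covers}\label{sec:covers}

\subsection{The set-up}
Let $Y$ be a Ciani curve and let $s$ be a coordinate on $X=Y/V\simeq\PP^1_K$ such
that $\infty$ is not a branch point. By the Riemann--Hurwitz formula, each
$\sigma_i$ generates the inertia group of exactly two branch points
$r_i,r_{i+3}$. We say that these have \emph{label} $i$. Then
\[
K(Y)=K\bigl(s,\sqrt{q_1/q_3},\sqrt{q_2/q_3}\,\bigr),\qquad q_i=(s-r_i)(s-r_{i+3}).
\]
Conversely, any six distinct points define a Ciani curve in this way.

We use the following standard facts on Galois covers of degree prime to the
residue characteristic; see \cite[\S2]{LL}, \cite[\S3]{BW} and \cite[\S5]{RW}.

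\begin{proposition}\label{prop:tame}
\begin{enumerate}
\item The marked curve $(X;r_1,\dots,r_6)$ has a unique stably marked model. Its
special fiber $\Xb$ is a tree of lines, the $r_n$ specialize to distinct smooth
points, and each line carries at least three points that are marked or singular.
\item After a finite extension of $K$, the normalization of this model in $K(Y)$
is semistable. Its special fiber $\Yb$ restricts over each line of $\Xb$ to a
smooth, possibly disconnected, $V$-cover. This cover has inertia
$\langle\sigma_i\rangle$ at the points with label $i$ and is unramified away from
marked points and nodes. The nodes of $\Yb$ are the points above the nodes of
$\Xb$, and the two branches at a node have the same inertia group.
\end{enumerate}
\end{proposition}

On each line the inertia generators have product $1$. Hence the inertia group at a
node is generated by the product of the $\sigma_i$ attached to the marked points
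on one side of it. The labelled marked curve $\Xb$ thus determines the cover of
each line. It also determines $\Yb$, because two ways of gluing above a node differ
by the action of an element of $V$ on one side. The combinatorial type of $\Xb$
with its labels, up to permuting the labels, is the \emph{decorated graph} of $Y$.

\subsection{Combinatorial description}
A node of $\Xb$ divides the marked points as $2+4$ or as $3+3$. In the first case
the two points form a \emph{twin}. They lie on a line that carries nothing else
but the node, which we call a \emph{tail}. The other lines are \emph{central}. A
twin is \emph{pure} if its two labels agree and \emph{mixed} otherwise. Since $\Xb$
is a tree, the twins are disjoint, there is at most one node of type $3+3$, and no
twin is divided by it. In particular there are one or two central lines.

Fix a central line, and choose $s$ so that it reduces to a coordinate on this line
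and all $r_n$ lie in $\OO$. A \emph{cluster} is the set of marked points that some
node separates from this line. So the clusters are the twins and at most one
\emph{triple}. Equivalently, they are the proper subsets of at least two marked
points cut out by discs (see \cite[\S4.2]{BW} and \cite{DDMM}). Each cluster has a
positive \emph{length}, called relative depth in \cite{DDMM}, such that
\begin{equation}\label{eq:dist}
\nu(r_m-r_n)=\text{the sum of the lengths of the clusters containing $r_m$ and $r_n$}.
\end{equation}
We write $12$ for $\{r_1,r_2\}$, and so on.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll|lll}
\hline
Graph & Clusters & Stable curve & Graph & Clusters & Stable curve\\ \hline
I     & none       & Good  & II.2  & 123         & DNA\\
II.3  & 36         & Loop  & III.7 & 123, 12     & Cave\\
III.1 & 14, 36     & DNA   & IV.4  & 123, 12, 56 & Braid\\
IV*.1 & 14, 25, 36 & Braid & IV.5  & 123, 12, 45 & Grl Pwr\\
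II.4  & 12         & Lop   & II.1  & 134         & Candy\\
III.2 & 12, 36     & Looop & III.5 & 134, 14     & Tree\\
III.4 & 12, 45     & Candy & III.6 & 134, 34     & Winky Cat\\
IV*.2 & 12, 45, 36 & Cat   & IV.1  & 134, 14, 25 & Grl Pwr\\
III.3 & 12, 56     & Loop  & IV.2  & 134, 14, 56 & Garden\\
IV*.3 & 12, 56, 34 & Looop & IV.3  & 134, 34, 56 & Cat\\ \hline
\end{tabular}
\caption{The decorated graphs, named as in \cite{BCK}.}\label{tab:graphs}
\end{table}

We may permute the labels, exchange $r_i$ with $r_{i+3}$, and choose the central
line. Up to these choices, Table~\ref{tab:graphs} lists all possibilities. Indeed,
suppose that there is no triple. Then either all twins are pure, or the twins are
$\{12\}$, $\{12,45\}$ or $\{12,56\}$, possibly together with $36$, $36$ or $34$
respectively. If there is a triple, the division is $123\,|\,456$ or
$134\,|\,256$, and each side contains at most one twin.

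From now on the points are numbered as in Table~\ref{tab:graphs}. We name the
lengths as follows, giving length $0$ to an absent cluster:
\[
\begin{array}{c|cccccccc}
\text{cluster}&14&25&36&56&34&12\text{ and }45&123&134\\ \hline
\text{(total) length}&\delta_1&\delta_2&\delta_3&\alpha_1&\alpha_2&\alpha_3&\varepsilon&\gamma
\end{array}
\]
Thus $\delta_i$ measures the pure twin with label $i$, and $\alpha_i$ the mixed
twins that omit the label $i$. Put $\alpha=\sum\alpha_i$ and $\delta=\sum\delta_i$.

\subsection{The stable curves}
The names in Table~\ref{tab:graphs} have the following meaning. \emph{Good, Lop,
Loop} and \emph{Looop} are irreducible with $0,1,2$ and $3$ nodes. \emph{DNA} is
two lines meeting four times. \emph{Cave} is two lines meeting once, with a third
line meeting each of them twice. \emph{Braid} is four lines, any two meeting once.
Next, let $\mathsf E$ be a smooth curve of genus $1$, $\mathsf N$ a rational curve
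with one node, and $\mathsf P$ a pair of lines meeting twice. Joining two such
curves at two points, one on each line in the case of $\mathsf P$, gives
\emph{Candy} ($\mathsf{EE}$), \emph{Winky Cat} ($\mathsf{EN}$), \emph{Cat}
($\mathsf{NN}$), \emph{Tree} ($\mathsf{EP}$), \emph{Garden} ($\mathsf{NP}$) and
\emph{Grl Pwr} ($\mathsf{PP}$).

\begin{theorem}\label{thm:types}
The reduction type of a Ciani curve is given by Table~\ref{tab:graphs}. Exactly
$13$ types occur.
\end{theorem}

\begin{proof}
Consider a line of $\Xb$ with $n$ branch points. If two different inertia groups
occur, the cover is connected of genus $n-3$. If only $\langle\sigma_i\rangle$
occurs, it consists of two curves of genus $n/2-1$, each with stabilizer
$\langle\sigma_i\rangle$. If $n=0$, it consists of four lines.

In particular, each component above a tail is a line meeting the rest of $\Yb$ in
two points, and we contract it. The effect above the adjacent central line is as
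follows. A mixed twin omitting $i$ acts as a branch point with label $i$, and the
two points above it are glued. A pure twin with label $i$ acts as an unramified
point, and the four points above it are glued in pairs by $\sigma_i$.

\emph{No triple.} For I, II.4, II.3, III.3, III.2 and IV*.3 the cover of the
central line is connected, and it acquires $0,1,2,2,3$ and $3$ nodes. For III.1,
III.4 and IV*.2 it consists of two curves, of genus $0$, $1$ and $0$ respectively.
All nodes join these two curves, except that the pure twin of IV*.2 puts one node
on each. For IV*.1 we get four lines, permuted simply transitively by $V$, and any
two are glued once.

\emph{Triple $123$.} Four points lie above the node between the central lines. A
side without a twin gives one line through all four. A side with a twin omitting
$i$ gives two lines meeting once, each passing through one $\sigma_i$-orbit. This
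yields DNA and Cave if there is at most one twin. With two twins it yields Braid
if they omit different labels, and Grl Pwr otherwise.

\emph{Triple $134$.} Two points lie above the node between the central lines. A
side gives $\mathsf E$, $\mathsf N$ or $\mathsf P$ according as it has no twin, a
mixed twin or a pure twin.

All these curves are stable. Every row occurs, since we can choose six points with
prescribed clusters.
\end{proof}

\section{The smooth plane quartic case}

\subsection{Invariants}
A non-hyperelliptic Ciani curve is a smooth quartic
\begin{equation}\label{eq:quartic}
Y:\ Q(x^2,y^2,z^2)=0,\qquad Q=Au^2+Bv^2+Cw^2+avw+buw+cuv,
\end{equation}
on which $\sigma_1,\sigma_2,\sigma_3$ change the signs of $x,y,z$. The quotient $X$
is the conic $Q=0$. Put $\Delta_1=a^2-4BC$, $\Delta_2=b^2-4AC$, $\Delta_3=c^2-4AB$
and $(\theta_1,\theta_2,\theta_3)=(A\Delta_1,B\Delta_2,C\Delta_3)$. The invariants
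of \cite{BCK} are
\begin{gather*}
I_3=ABC,\qquad I_3'=\theta_1+\theta_2+\theta_3,\qquad I_3''=Aa^2+Bb^2+Cc^2-abc-4ABC,\\
I_6=\Delta_1\Delta_2\Delta_3,\qquad I=\theta_1\theta_2+\theta_1\theta_3+\theta_2\theta_3.
\end{gather*}
They are unchanged by permutations of $x,y,z$, and
\begin{equation}\label{eq:cubic}
(T-\theta_1)(T-\theta_2)(T-\theta_3)=T^3-I_3'T^2+IT-I_3I_6.
\end{equation}
We have $abc=I_3'-I_3''+8I_3$ and $I_3(abc)^2=\prod(\theta_i+4I_3)$. Expanding gives
\begin{equation}\label{eq:rel}
4I+I_6=(I_3'-I_3'')^2-16I_3I_3''.
\end{equation}

Rescaling $Q$ or a variable multiplies $I_3,I_3',I_3'',\theta_i$ by a common factor
$\lambda$, and $I_6,I$ by $\lambda^2$. We can therefore assume that the equation is
\emph{normalized}, meaning that $I_3,I_3',I_3'',I_6$ lie in $\OO$ and one of them
is a unit. Then $I$ and the $\theta_i$ are integral by \eqref{eq:rel} and
\eqref{eq:cubic}, so
\begin{equation}\label{eq:norm}
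\min\{\nu(I_3),\ \nu(\theta_1),\ \nu(\theta_2),\ \nu(\theta_3),\ \nu(I_3''),\ \tfrac12\nu(I_6)\}=0.
\end{equation}

\begin{remark}
In \cite{BCK} the coefficients are required to be integral, with a unit in each of
$\{A,B,c\}$, $\{A,b,c\}$ and their images under permutations of the variables. Such
an equation is normalized in our sense. Otherwise \eqref{eq:rel} and
\eqref{eq:cubic} give $\theta_i\equiv0$, so that
$ABC\equiv Aa^2\equiv Bb^2\equiv Cc^2\equiv abc\equiv0$. Say $A\equiv0$. As
$B\equiv0$ or $b\equiv0$, the coefficient $c$ is a unit, and likewise so is $b$.
Then $a\equiv B\equiv C\equiv0$, which is excluded.
\end{remark}

\subsection{Main results}
In the tables, $0$ stands for valuation zero, $+$ for positive valuation, and a
blank for no condition. Let $Y$ be a smooth quartic with a normalized equation
\eqref{eq:quartic}.

\begin{theorem}\label{thm:nondeg}
If $\nu(I_3'')=0$, then exactly one row of Table~\ref{tab:nondeg} applies, and it
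gives the decorated graph and the reduction type of $Y$. In particular, the stable
reduction is singular if and only if $\nu(I_3I_6)>0$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccclll}
\hline
 & $I_3$ & $I_3'$ & $I_6$ & $I$ & Other conditions & Graph & Stable curve\\ \hline
(o)    & 0 &   & 0 &   & & I & Good\\
(a)    & 0 &   & + & 0 & & II.3 & Loop\\
(b)    & 0 & 0 & + & + & & III.1 & DNA\\
(c)    & 0 & + & + & + & & IV*.1 & Braid\\
(d)    & + &   & 0 & 0 & & II.4 & Lop\\
(e)    & + &   & + & 0 & & III.2 & Looop\\
(f.i)  & + & 0 & + & + & $\nu(I_3)<\min\{\nu(I),\nu(I_6)\}$ & IV.1 & Grl Pwr\\
(f.ii) & + & 0 & + & + & $\nu(I_6)<\min\{\nu(I),\nu(I_3)\}$ & IV.3 & Cat\\
(f.iii)& + & 0 & + & + & $\nu(I_3)=\nu(I_6)\le\nu(I)$ & II.1 & Candy\\
(f.iv) & + & 0 & + & + & $\nu(I)<\min\{\nu(I_3),\nu(I_6)\}$ & IV.2 & Garden\\
(f.v)  & + & 0 & + & + & $\nu(I)=\nu(I_3)<\nu(I_6)$ & III.5 & Tree\\
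(f.vi) & + & 0 & + & + & $\nu(I)=\nu(I_6)<\nu(I_3)$ & III.6 & Winky Cat\\
(g)    & + & 0 & 0 & + & & III.3 & Loop\\
(h)    & + & + & 0 & + & & IV*.3 & Looop\\ \hline
\end{tabular}
\caption{The case $\nu(I_3'')=0$.}\label{tab:nondeg}
\end{table}

\begin{theorem}\label{thm:deg}
If $\nu(I_3'')>0$, then exactly one row of Table~\ref{tab:deg} applies, and it
gives the decorated graph and the reduction type of $Y$. In the rows \textup{(b)}
and \textup{(c)} the stable reduction is hyperelliptic, that is, it is also the
stable reduction of a hyperelliptic curve.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccclll}
\hline
 & $I_3$ & $I_3'$ & $I_6$ & $I$ & Other conditions & Graph & Stable curve\\ \hline
(a)    & 0 &   & 0 &   & & II.2 & DNA\\
(b.i)  &   &   & + & 0 & $\nu(I_3'')<\nu(I_6)$ & IV*.2 & Cat\\
(b.ii) &   &   & + & 0 & $\nu(I_3'')>\nu(I_6)$ & IV.5 & Grl Pwr\\
(b.iii)&   &   & + & 0 & $\nu(I_3'')=\nu(I_6)$ & III.4 & Candy\\
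(c.i)  & 0 & + & + & + & $2\nu(I_6)=3\nu(I_3'')\le6\nu(I_3')$ & I & Good\\
(c.ii) & 0 & + & + & + & $2\nu(I_6)>3\nu(I_3'')$, $2\nu(I_3')\ge\nu(I_3'')=\nu(J)$ & II.3 & Loop\\
(c.iii)& 0 & + & + & + & $2\nu(I_6)>3\nu(I_3'')$, $2\nu(I_3')=\nu(I_3'')<\nu(J)$ & III.1 & DNA\\
(c.iv) & 0 & + & + & + & $2\nu(I_6)<3\nu(I_3'')$, $3\nu(I_3')\ge\nu(I_6)$ & II.2 & DNA\\
(c.v)  & 0 & + & + & + & $3\nu(I_3')<\nu(I_3'I_3'')<\nu(I_6)$ & IV*.2 & Cat\\
(c.vi) & 0 & + & + & + & $3\nu(I_3')<\nu(I_6)<\nu(I_3'I_3'')$ & IV.5 & Grl Pwr\\
(c.vii)& 0 & + & + & + & $3\nu(I_3')<\nu(I_3'I_3'')=\nu(I_6)$ & III.4 & Candy\\
(d)    & + &   & 0 & 0 & & III.7 & Cave\\
(e)    & + & 0 &   & + & & IV.4 & Braid\\ \hline
\end{tabular}
\caption{The case $\nu(I_3'')>0$. Here $J=I_3'^2-16I_3I_3''$.}\label{tab:deg}
\end{table}

\begin{remark}\label{rem:compare}
These are the tables of \cite[\S3.2]{BCK}, with row (o) added and two other changes.

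First, rows (f.i)--(f.iii) are written more briefly. In terms of $\rho=\nu(I/I_3)$
and $\tau=\nu(I_6/I_3)$, the conditions in \cite{BCK} are ``$2\rho>\tau>0$ or
$0<\rho<\tau$'', ``$2\rho>\tau>2\tau$ or $0>\rho>\tau$'', and ``$2\rho>\tau=0$ or
$\rho=\tau=0$''. They are equivalent to ours.

Second, row (e) of Table~\ref{tab:nondeg} carries the extra condition
$\nu(I_3')=0$ in \cite{BCK}. This must be dropped for the table to be exhaustive.
For example, $(A,B,C,a,b,c)=(5,1,1,7,1,2)$ gives
$(I_3,I_3',I_3'',I_6,I)=(5,190,216,13680,-7571)$, which at the prime $5$ lies in
row (e) and has $\nu(I_3')>0$.
\end{remark}

\section{Proofs of the main results}

\subsection{The valuations of the invariants}
For any Ciani curve, let $d_i=(r_i-r_{i+3})^2$ be the discriminant of $q_i$. Let
$R_i$ be the resultant of $q_j$ and $q_l$, the product of the four differences
between a root of $q_j$ and a root of $q_l$. Let $P$ be the matrix whose $i$-th row
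holds the coefficients of $s^2,s,1$ in $q_i$, and put $h=\det P$. By
\eqref{eq:dist},
\begin{equation}\label{eq:Rd}
\nu(R_i)=\alpha_i+\varepsilon,\qquad \nu(d_i)=2\delta_i,
\end{equation}
except that the triple $134$ adds $2\gamma$ to $\nu(R_2)$ and to $\nu(d_1)$.

\begin{lemma}\label{lem:monomials}
For a quartic \eqref{eq:quartic} we have $h\ne0$ and, after rescaling,
\[
I_3=R_1R_2R_3,\qquad \theta_i=h^2R_id_i,\qquad I_3''=h^4,\qquad I_6=h^6d_1d_2d_3 .
\]
\end{lemma}

\begin{proof}
The branch points with labels $1,2,3$ are cut out on the conic by $u,v,w$. After
rescaling the variables, the conic is therefore parametrized by $(q_1:q_2:q_3)$.
So it is the image under $P$ of the conic $\{(s^2:s:1)\}$, which has equation
$Q_0=v^2-uw$. Hence $h\neq0$, and we may take $Q=Q_0\circ\adj P$.

The $i$-th column of $\adj P$ is the cross product of the other two rows of $P$.
The value of $Q_0$ on it is B\'ezout's expression for the resultant of two
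quadratics. Thus $(A,B,C)=(R_1,R_2,R_3)$.

Let $S$ and $S_0$ be the Hessian matrices of $Q$ and $Q_0$. Then $\det S=-2I_3''$,
and the diagonal entries of $-\adj S$ are the $\Delta_i$. From
$S=(\adj P)^{t}S_0\adj P$ we get $\det S=-2h^4$ and $\adj S=h^2P(\adj S_0)P^{t}$.
As $-\adj S_0$ is the matrix of the discriminant form $v^2-4uw$, this gives
$\Delta_i=h^2d_i$.
\end{proof}

\begin{lemma}\label{lem:h}
For any Ciani curve, $H:=\nu(h)-\varepsilon$ lies in $[0,\infty]$. It is positive
for the graphs \textup{III.4, IV*.2, IV.5}. It is zero for all other graphs, except
possibly \textup{I, II.2, II.3, III.1}. In particular, $H>0$ implies
$\gamma=\alpha_1=\alpha_2=\delta_2=0$.
\end{lemma}

\begin{proof}
Expanding the determinant gives
\begin{equation}\label{eq:h}
-h=(r_1-r_2)(r_3-r_4)(r_5-r_6)+(r_2-r_3)(r_4-r_5)(r_6-r_1).
\end{equation}
Let $\beta$ be the length of $45$. By \eqref{eq:dist}, the two terms have valuations
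$\varepsilon+\gamma+\alpha-\beta$ and $\varepsilon+\beta$, so $H\ge0$. The graphs
with $\beta>0$ are III.4, IV*.2 and IV.5. They also have the twin $12$, so
$\alpha>\beta$ and $H>0$. If $\beta=0<\gamma+\alpha$, then only the second term has
valuation $\varepsilon$, and $H=0$. This leaves I, II.2, II.3, III.1 and IV*.1. For
IV*.1 we have $r_{i+3}\equiv r_i$, so the two terms are congruent units and $H=0$.
\end{proof}

\begin{proposition}\label{prop:key}
Put $\mu=\min\{\alpha,2H\}$ and $(\gamma_1,\gamma_2,\gamma_3)=(\gamma,\gamma,0)$.
For a normalized quartic,
\[
\begin{aligned}
\nu(I_3)&=\alpha+2\gamma-\mu, &\qquad \nu(\theta_i)&=\alpha_i+2\delta_i+2\gamma_i+2H-\mu,\\
\nu(I_3'')&=\varepsilon+4H-\mu, & \nu(I_6)&=2\delta+2\gamma+6H-2\mu .
\end{aligned}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Rd}, the equation of Lemma~\ref{lem:monomials} satisfies these
formulas with $-3\varepsilon$ in place of $\mu$. Rescaling changes only this
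constant, and \eqref{eq:norm} determines it. If $H=0$ the constant is $0$, because
every graph has $\varepsilon=0$ or $\delta=\gamma=0$. If $H>0$, then by
Lemma~\ref{lem:h} the minimum in \eqref{eq:norm} is attained at $I_3$ or at
$\theta_2$, and the constant is $\min\{\alpha,2H\}$.
\end{proof}

In particular, $\nu(I_3'')=0$ if and only if $\varepsilon=H=0$.

The rows of each table exclude one another. This is visible from the tables,
except perhaps for (c.i)--(c.iv) against (c.v)--(c.vii) in Table~\ref{tab:deg}.
The last three rows imply $2\nu(I_3')<\nu(I_3'')$ and $3\nu(I_3')<\nu(I_6)$, and
each of the first four violates one of these inequalities. It therefore suffices to
show that every curve satisfies the conditions of a row that bears its decorated
graph.

Let $n$ be the number of non-units among the $\theta_i$. If $n=1$, then $I$ is a
unit. If $n=2$, then $I_3'$ is a unit and $I$ is not. If $n=3$, then neither is a
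unit.

\subsection{Non-degenerate conic}\label{sec:nondeg}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
Here $\varepsilon=H=\mu=0$. If $\gamma=0$, Proposition~\ref{prop:key} reads
\begin{equation}\label{eq:easy}
\nu(I_3)=\alpha,\qquad \nu(I_6)=2\delta,\qquad \nu(\theta_i)=\alpha_i+2\delta_i .
\end{equation}
For the eight graphs allowed by Lemma~\ref{lem:h} this gives:
\begin{center}\small
\begin{tabular}{c|cccccccc}
 & I & II.3 & III.1 & IV*.1 & II.4 & III.2 & III.3 & IV*.3\\ \hline
$I_3,\ I_6$ & $0,0$ & $0,+$ & $0,+$ & $0,+$ & $+,0$ & $+,+$ & $+,0$ & $+,0$\\
$n$ & 0 & 1 & 2 & 3 & 1 & 1 & 2 & 3\\
row & (o) & (a) & (b) & (c) & (d) & (e) & (g) & (h)
\end{tabular}
\end{center}

If $\gamma>0$, then $\alpha_3=\delta_3=0$. So $\theta_3$ is a unit and
$\theta_1,\theta_2,I_3,I_6$ are not, which is the pattern of the rows (f). Put
\[
e_1=\nu(\theta_1/I_3)=2\delta_1-\alpha_2,\qquad e_2=\nu(\theta_2/I_3)=2\delta_2-\alpha_1 .
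\]
Then $e_1$ is positive, zero or negative according as the side $134$ has a pure
twin, no twin or a mixed twin. The same holds for $e_2$ and the side $256$. By
Proposition~\ref{prop:key} and the equality
$I=\theta_1\theta_3+\theta_2(\theta_1+\theta_3)$,
\[
\nu(I_6/I_3)=e_1+e_2,\qquad \nu(I/I_3)\ge\min\{e_1,e_2\},\ \text{with equality if }e_1\neq e_2 .
\]
The graphs IV.1, IV.3, II.1, IV.2, III.5, III.6 have the signs $(+,+)$, $(-,-)$,
$(0,0)$, $(+,-)$, $(+,0)$, $(-,0)$. They therefore satisfy (f.i)--(f.vi), in this
order.
\end{proof}

\subsection{Degenerate conic}

The following lemma is needed only for the last sentence of
Theorem~\ref{thm:deg}.

\begin{lemma}\label{lem:hypred}
If $H>0$, then the stable reduction of $Y$ is hyperelliptic.
\end{lemma}

\begin{proof}
If $h=0$, the $q_i$ are linearly dependent. Then $\sqrt{q_1/q_3}$ and
$\sqrt{q_2/q_3}$ generate the function field of a conic, over which $s$ is
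quadratic, so $Y$ is hyperelliptic. It thus suffices to reach $h=0$ by moving $r_2$
without changing the marked curve $\Xb$.

The function $\xi=(s-r_1)/(s-r_3)$ reduces to a coordinate on a central line. In
the seven graphs of Lemma~\ref{lem:h}, either $r_2$ specializes to this line or it
belongs to the twin $12$ attached to it. By \eqref{eq:h},
$h=(r_2-r_3)(r_3-r_4)(r_5-r_6)(\xi(r_2)-\kappa)$, where $\kappa\neq0$ does not
depend on $r_2$. Hence $\nu(\xi(r_2)-\kappa)=H>0$, and we may replace $r_2$ by
$\xi^{-1}(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
If $H=0$, then $\varepsilon>0$ and the graph is II.2, III.7 or IV.4. Now
\eqref{eq:easy} holds with $\delta=0$ and $n=0,1,2$ respectively. This gives the
rows (a), (d) and (e).

Let $H>0$, so that Lemma~\ref{lem:hypred} applies. Put $\eta=2H-\mu\ge0$. Then
$\nu(\theta_i)=\eta+\alpha_i+2\delta_i$. By Lemma~\ref{lem:h}, if $\alpha>0$ then
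only $\theta_3$ has valuation greater than $\eta$, and the graph is
\begin{equation}\label{eq:three}
\text{IV*.2 if }2\delta>\varepsilon,\qquad \text{IV.5 if }2\delta<\varepsilon,\qquad
\text{III.4 if }2\delta=\varepsilon\ (=0).
\end{equation}

Suppose that $\eta=0$. Then $\alpha\ge2H>0$, so $n=1$. Moreover
$\nu(I_3'')=2H+\varepsilon$ and $\nu(I_6)=2H+2\delta$. By \eqref{eq:three} we obtain
(b.i)--(b.iii).

Suppose that $\eta>0$. Then $\mu=\alpha$ and $n=3$, and
\[
\nu(I_3)=0,\qquad \nu(I_3')\ge\eta,\qquad \nu(I_3'')=2\eta+\alpha+\varepsilon,\qquad
\nu(I_6)=3\eta+\alpha+2\delta .
\]
This is the pattern of the rows (c), and it gives (c.i) for I and (c.iv) for II.2.
By \eqref{eq:rel}, the element $J-4I=I_6+2I_3'I_3''-I_3''^2$ has valuation at least
$3\eta$. So $\nu(J)=2\eta$ if exactly one $\theta_i$ has valuation greater than
$\eta$. If exactly two do, then $\nu(J)>2\eta$ and $\nu(I_3')=\eta$. This gives
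(c.ii) for II.3 and (c.iii) for III.1. Finally, if $\alpha>0$, then
$\nu(J)=2\eta<\nu(I_3'')$, which forces $\nu(I_3')=\eta$. Hence
$\nu(I_3'I_3'')=3\eta+\alpha+\varepsilon$, and \eqref{eq:three} gives
(c.v)--(c.vii).
\end{proof}

\section{The hyperelliptic case}

\subsection{Invariants}
As in \cite[\S5]{BCK}, consider a hyperelliptic Ciani curve
\[
Y:\ y^2=x^8+Mx^6+Nx^4+Mx^2+1,
\]
with $V$ generated by $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(1/x,y/x^4)$. Its
invariants are
\[
L_1=N+10,\qquad L_2=M^2-4N+8,\qquad L_3=4M^2-(N+2)^2 .
\]
For this curve put $(\theta_1,\theta_2,\theta_3)=(16,\ N+2+2M,\ N+2-2M)$. Then
\begin{equation}\label{eq:cubichyp}
(T-\theta_1)(T-\theta_2)(T-\theta_3)=T^3-2L_1T^2+(L_1^2-4L_2)T+16L_3 .
\end{equation}
We \emph{normalize} by replacing $\theta_i$ and $L_i$ with $\lambda\theta_i$ and
$\lambda^iL_i$, so that the $L_i$ are integral and one of them is a unit. By
\eqref{eq:cubichyp} this means $\min_i\nu(\theta_i)=0$. If $M,N\in\OO$, as is
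assumed in \cite{BCK}, we can take $\lambda=1$.

\subsection{The classification}

\begin{theorem}\label{thm:hyp}
For normalized invariants, exactly one row of Table~\ref{tab:hyp} applies, and it
gives the decorated graph and the reduction type of $Y$.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccclll}
\hline
 & $L_1$ & $L_2$ & $L_3$ & Other conditions & Graph & Stable curve\\ \hline
(o)    &   & 0 & 0 & & I & Good\\
(a)    &   & 0 & + & $\nu(L_1^2-4L_2)=0$ & II.3 & Loop\\
(b)    & 0 & 0 & + & $\nu(L_1^2-4L_2)>0$ & III.1 & DNA\\
(c)    &   & + & 0 & & II.2 & DNA\\
(d.i)  & 0 & + & + & $\nu(L_2)<\nu(L_3)$ & IV*.2 & Cat\\
(d.ii) & 0 & + & + & $\nu(L_2)>\nu(L_3)$ & IV.5 & Grl Pwr\\
(d.iii)& 0 & + & + & $\nu(L_2)=\nu(L_3)$ & III.4 & Candy\\ \hline
\end{tabular}
\caption{Hyperelliptic Ciani curves.}\label{tab:hyp}
\end{table}

\begin{proof}
With $v=(x+1/x)^2$ and $w=y/x^2$, the quotient $X$ is the conic
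$(2v+M-4)^2-4w^2=L_2$, and $K(Y)=K(X)(\sqrt v,\sqrt{v-4})$. In the coordinate
$z=2v+M-4+2w$, the three pairs of branch points are the zeros of
\[
z,\qquad 4z(v-4)=z^2-2(M+4)z+L_2,\qquad 4zv=z^2-2(M-4)z+L_2,
\]
viewed as binary quadratic forms. These forms are linearly dependent. Their
discriminants are $1,16(N+2+2M),16(N+2-2M)$, and their resultants are
$256L_2,L_2,L_2$. Linear dependence and the ratios $t_i=R_i/(d_jd_l)$ are unaffected
by changing the coordinate or rescaling the forms. Hence
\[
h=0,\qquad t_i=L_2/(\theta_j\theta_l).
\]

Now renumber as in Table~\ref{tab:graphs}. Since $H=\infty$, the graph is one of the
seven named in Lemma~\ref{lem:h}, and $\gamma=\alpha_2=\delta_2=0$. By
\eqref{eq:Rd}, $\nu(\theta_i/\theta_2)=\nu(t_i/t_2)=\alpha_i+2\delta_i$. So
$\theta_2$ is a unit, and
\[
\nu(\theta_i)=\alpha_i+2\delta_i,\qquad
\nu(L_2)=\nu(t_2\theta_1\theta_3)=\alpha+\varepsilon,\qquad \nu(L_3)=\alpha+2\delta .
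\]
By \eqref{eq:cubichyp}, $L_1^2-4L_2$ is a unit if exactly one $\theta_i$ is a
non-unit. If exactly two are, then $L_1$ is a unit and $L_1^2-4L_2$ is not. This
gives the first four rows. If $\alpha>0$, then $L_1^2-4L_2$ is a unit and $L_2$ is
not. So $L_1$ is a unit, and \eqref{eq:three} gives the rows (d). The rows clearly
exclude one another.
\end{proof}

\appendix
\section{The components of positive genus}

The components of positive genus of a singular stable reduction are also
determined in \cite{BCK}. We recover them here; nothing above depends on this. Put
$\varphi(t)=2^4(1+16t)^3/t$ and $\psi(t)=2^8(1+t)^3/t^2$.

\begin{proposition}
For normalized invariants, the normalizations of the components of positive genus
are as follows.
\begin{enumerate}
\item \textup{II.3:} the $j$-invariant is $\varphi(t)$, where $t\equiv I_3I_3''/I$,
or $t\equiv L_2/(L_1^2-4L_2)$ if $Y$ is hyperelliptic.
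\item \textup{III.4:} both $j$-invariants are $\psi(t)$, where
$t\equiv I_3'I_3''/(2I_6)$, or $t\equiv-L_1L_2/(16L_3)$ if $Y$ is hyperelliptic.
\item \textup{II.1, III.5, III.6:} scale $I_6T^2-IT+I_3I_3'$ to be primitive. The
$j$-invariants are the values of $\varphi$ at the non-zero roots of its reduction.
\item \textup{II.4, III.3:} the component is birational to the reduction of
\[
y^2=(x^2+1)\bigl(\theta_1x^4+(I_3'-I_3'')x^2+\theta_2\bigr).
\]
For \textup{II.4} it has genus $2$, and $\theta_1,\theta_2$ reduce to the roots of
$T^2-I_3'T+I$. For \textup{III.3} its $j$-invariant is $\varphi(t)$, where
$t\equiv I_3'(I_3'-I_3'')/I_3''^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ratio $t_i=R_i/(d_jd_l)$ equals $L_2/(\theta_j\theta_l)$ in the hyperelliptic
case. For a quartic it equals $\theta_iI_3''/I_6=I_3I_3''/(\theta_j\theta_l)$, by
Lemma~\ref{lem:monomials}. Suppose that the roots of $q_j$ and $q_l$ project to four
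distinct points $0,\infty$ and $1,\lambda$ of a line of $\Xb$. Then
$t_i\equiv\lambda/(1-\lambda)^2$. The double cover branched at these points has
$j$-invariant $\psi(t_i)$. The $V$-cover with labels $j,j,l,l$ is
$y^2=(x^2-1)(x^2-\lambda)$, and has $j$-invariant $\varphi(t_i)$.

(1) The component is the $V$-cover with parameter $t_3$. The term
$\theta_1\theta_2$ has smaller valuation than the other two terms of
$\theta_1\theta_2+\theta_1\theta_3+\theta_2\theta_3$, which gives the formulas.

(2) Both components are the double cover with parameter $t_2$. As $q_1\equiv q_2$,
we have $t_1\equiv t_2$ and $t_3\equiv0$. So $t_2\equiv(t_1+t_2+t_3)/2$.

(3) In the notation of Section~\ref{sec:nondeg}, $\nu(t_2)=-e_1$ and
$\nu(t_1)=-e_2$. The components are the $V$-covers whose parameters are the units
among $t_1,t_2$. By Gauss's lemma,
\[
I_6(T-t_1)(T-t_2)=I_6T^2-I_3''(\theta_1+\theta_2)T+I_3I_3''^2/\theta_3
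\]
has a coefficient of valuation at most $\min\{\nu(\theta_1),\nu(\theta_2)\}$. By
\eqref{eq:rel} we have $I_3''\equiv I_3'\equiv\theta_3$. So this polynomial has the
same primitive reduction as the one in the statement.

(4) Here we argue as in \cite{BCK}. Since $I_6$ is a unit, we can rescale $x,y,z$ by
factors with product $1$ so that all $\Delta_i$ are units. Then the coefficients are
integral, $C\equiv0$, and $a,b$ are units. The equation reduces to
$z^2(bx^2+ay^2)=-(Ax^4+cx^2y^2+By^4)$. Set $y=1$ and replace $x^2$ by $ax^2/b$.
Since $Aa^2\equiv\theta_1$, $Bb^2\equiv\theta_2$ and $abc\equiv I_3'-I_3''$, we get
the stated curve. Its right-hand side is squarefree, because $\theta_2$, $I_3''$ and
$\Delta_3$ are units. It has degree $6$ for II.4. For III.3 we have
$\theta_1\equiv0$ and $\theta_2\equiv I_3'$, the degree is $4$, and
$\lambda\equiv I_3'/(I_3'-I_3'')$. Finally, a component of positive genus of any
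model appears in the stable model.
\end{proof}

\begin{remark}\label{rem:1728}
For the graph III.4 it is stated in \cite{BCK} that both $j$-invariants are $1728$.
This is the value $\psi(-1/4)$. Every other value occurs as well, because the four
branch points on the central line can be chosen freely.
\end{remark}

\end{document}
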